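\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Dal}{\partial_t^\alpha}
\newcommand{\X}{\mathcal X}

\begin{document}

\title[Error analysis without exponential constants]{Error Analysis without Exponential Constants for Finite Element Approximations of Semilinear Time-Fractional and Classical Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semilinear diffusion equations of order $0<\alpha\le1$ in time, with nonsmooth data, in a convex polyhedral domain. The class contains the classical and the time-fractional Allen--Cahn equations. General error estimates for such problems carry a constant that is exponential in the final time $T$ and in the strength $L$ of the reaction. We prove that this growth occurs only for exceptional data. On every segment of initial data parallel to the first eigenfunction, the mean of the condition number is bounded by a polynomial in $L$ and $T$. Consequently, the Galerkin and lumped mass finite element methods converge at an almost optimal rate with polynomial constants, both in the mean and outside a small set of data that does not depend on the mesh. No spectral estimate, smoothness of interfaces or discrete maximum principle is assumed, so the estimates hold through all topological changes. Examples show that the exceptional set cannot be removed.
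\end{abstract}

\section{Introduction}
We study the approximation of the semilinear problem
\begin{equation}\label{eq}
 \Dal u-\Delta u=Lf(x,t,u)\quad\text{in }\Omega,\ \ 0<t\le T,\qquad u(0)=v,
\end{equation}
with a homogeneous Dirichlet or Neumann condition, in a bounded convex polyhedral domain $\Omega\subset\mathbb R^d$, $d\le3$. Here $\Dal=\partial_t$ if $\alpha=1$, and for $0<\alpha<1$ it is the Caputo derivative
\[
 \Dal u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u'(s)\,ds .
\]
The numbers $L\ge1$ and $T\ge1$ are regarded as large parameters. The function $f(x,t,\xi)$ is measurable in $(x,t)$ and of class $C^2$ in $\xi$. With $\|\cdot\|$ the norm of $L^2(\Omega)$, we assume
\begin{gather}
 \|v\|\le M,\qquad \big\|\sup\nolimits_\xi|f(\cdot,t,\xi)|\big\|\le M,\qquad |f_\xi|\le1,\qquad |f_{\xi\xi}|\le M,\label{ass}\\
 \text{and, if $\alpha=1$, that $f$ does not depend on $t$.}\label{aut}
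\end{gather}
In particular, for $\alpha<1$ the right hand side may contain any source in $L^\infty(0,T;L^2(\Omega))$.

The main example is the Allen--Cahn equation, with reaction $\varepsilon^{-2}(u-u^3)$ and $L\sim\varepsilon^{-2}$. It satisfies \eqref{ass} after the usual modification of the cubic for $|u|\ge3$, which does not affect solutions with $|u(0)|\le2$. Both its classical and its fractional version \cite{TYZ,DYZ} are used to follow interfaces through pinching, merging and coarsening. This requires small $\varepsilon$ and long times.

For the linear problem with a source in $L^\infty(0,T;L^2(\Omega))$, Jin, Lazarov, Pasciak and Zhou \cite{JLPZ} proved almost optimal error estimates for the semidiscrete Galerkin and lumped mass finite element methods (FEM). Estimates of this kind were later carried over to semilinear subdiffusion; see, e.g., \cite{JLZ,AK,Kop,DYZ}. Unless the reaction is dissipative, the passage relies on a Gronwall-type argument and costs a factor of size $\exp(cL^{1/\alpha}T)$. The resulting bounds are informative only while $L^{1/\alpha}T$ is at most of order $|\ln h|$.

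For the classical Allen--Cahn equation, much work has gone into avoiding this factor. Feng and Prohl \cite{FP} obtained a priori bounds that are polynomial in $1/\varepsilon$, and Kessler, Nochetto and Schmidt \cite{KNS} a posteriori ones. Both use the spectral estimate of \cite{dMS,Chen}, which concerns well-prepared data and holds while the interface is smooth. Bartels, M\"uller and Ortner \cite{BMO} reduced the analysis past topological changes to a logarithmic bound for the time integral of the principal eigenvalue of the linearization. They supported such a bound, for generic changes, by computations. Nochetto and Verdi \cite{NV} proved convergence of interfaces past singularities for a double obstacle scheme with a discrete maximum principle. To our knowledge, no polynomial a priori error bound is available for general data and times, and it has remained open whether such a bound is in fact generic.

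The goal of this paper is to prove that it is, for the whole class \eqref{eq}. Let $\psi$ be the first eigenfunction of $-\Delta$, with $\max\psi=1$; in the Neumann case $\psi=1$. For an arbitrary $v$, let $u_\sigma$ be the solution with initial value $v+\sigma\psi$, $|\sigma|\le1$. Put
\begin{equation}\label{Pi}
 \Lambda=LT^\alpha,\qquad
 \Pi=\begin{cases}L^{\nu}\Lambda^{2+1/\alpha},&0<\alpha<1,\\ L^{3\nu/2}\Lambda^5,&\alpha=1.\end{cases}
\end{equation}
The exponent $\nu$ equals $d/2$ in the Neumann case and depends only on $\Omega$ in the Dirichlet case.

We obtain three results. Theorem \ref{thm:cond} concerns the condition number $\kappa(\sigma)$, which measures the worst amplification of a forcing by the equation linearized at $u_\sigma$. It states that
\[
 \int_{-1}^1\kappa(\sigma)\,d\sigma\le C\,\Pi .
\]
Theorem \ref{thm:mean} shows that on every shape regular mesh the piecewise linear Galerkin and lumped mass solutions $U_\sigma$ satisfy, with $\ell_h=1+\ln(T/h)$,
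\[
 \int_{-1}^1\|u_\sigma(t)-U_\sigma(t)\|\,d\sigma\le Ch^2\big(t^{-\alpha}+\Pi L^{1+\nu/2}\ell_h\big),\qquad 0<t\le T .
\]
For the classical Allen--Cahn equation with the Neumann condition, the usual factor $\exp(cT/\varepsilon^2)$ is thus replaced by $T^5\varepsilon^{-12-2d}$. Theorem \ref{thm:most} gives a polynomial bound for each individual $\sigma$ outside a set of arbitrarily small measure, and this set does not depend on the discretization. A fully discrete scheme is covered as well.

The solution increases with $\sigma$, so its sensitivity $w=\partial_\sigma u_\sigma$ is nonnegative and has a small mean. The difficulty is that discretization errors enter at all times, when the perturbation of the initial value may long have been forgotten. For $\alpha<1$ we use that it is never forgotten, since it acts as a source of size $t^{-\alpha}$. For $\alpha=1$ a different mechanism is needed. There $w$ dominates $|u_t|$, and hence the rate at which the linearized operator changes. This makes the squared norm of a dual solution almost convex in time.

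Several ingredients have earlier sources. Ordered families of initial data underlie Hirsch's qualitative theory of generic stability in monotone systems \cite{Hirsch}. Averaging a condition number over a perturbation of the input is the viewpoint of smoothed analysis \cite{ST}. Stability factors of dual problems are studied in \cite{ELW}, and convexity of norms is a classical tool for backward uniqueness \cite{AN}. Our comparison with an auxiliary exact solution is in the spirit of the reconstructions in \cite{MN}.

Section \ref{sec:pre} collects the required properties of the solution operators. Section \ref{sec:stab} contains the bound for the condition number and two nonlinear stability lemmas. The error estimates are derived in Section \ref{sec:fem}, and Section \ref{sec:ex} examines the sharpness of the hypotheses. The constants $C,c>0$ depend only on $\alpha$, $M$, $\Omega$ and the shape regularity of the mesh. They never depend on $L$, $T$, $\sigma$ or the discretization parameters.

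\section{Preliminaries}\label{sec:pre}
\subsection{Heat semigroup and Mittag-Leffler function}
Let $A=-\Delta$ with the chosen boundary condition, so that $A\psi=\lambda_1\psi$ with $\lambda_1\ge0$. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and put $\X=L^\infty(0,T;L^2(\Omega))$. Inequalities between functions hold almost everywhere. The semigroup $e^{-tA}$ preserves positivity and is contractive on $L^2(\Omega)$ and $L^\infty(\Omega)$.

\begin{lemma}\label{lem:heat}
There is $\nu\ge d/2$, with $\nu=d/2$ in the Neumann case, such that for $t>0$
\begin{gather*}
 |e^{-tA}g|\le C(1+t^{-\nu/2})\|g\|\,\psi,\qquad \|e^{-tA}g\|\le C(1+t^{-\nu/2})(|g|,\psi),\\
 \|e^{-tA}g\|\le C(1+t^{-d/4})\|g\|_{L^1(\Omega)} .
\end{gather*}
\end{lemma}
\begin{proof}
In a bounded Lipschitz domain the heat kernel satisfies
\[
 k_t(x,y)\le C(1+t^{-d/2}),\qquad k_t(x,y)\le C(1+t^{-\nu})\psi(x)\psi(y);
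\]
see \cite[Sections 2.4 and 4.6]{Davies}. In the Neumann case the two bounds coincide. In the Dirichlet case the second is the intrinsic ultracontractivity of \cite{DS}, with $\nu=d/2+\beta$ if $\psi\ge c\operatorname{dist}(\cdot,\partial\Omega)^\beta$. The lemma follows from $\|k_t(x,\cdot)\|^2=k_{2t}(x,x)$ and duality.
\end{proof}

With the Mittag-Leffler function $E_{\alpha,\beta}(z)=\sum_{k\ge0}z^k/\Gamma(k\alpha+\beta)$ we define
\[
 Y(t)=E_{\alpha,1}(-t^\alpha(A+L)),\qquad B(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha(A+L)),
\]
and $(Br)(t)=\int_0^tB(t-s)r(s)\,ds$. Then $Yv+Br$ solves $\Dal y+(A+L)y=r$, $y(0)=v$. Since $E_{\alpha,\alpha}(-x)$ is positive and decreasing for $x\ge0$,
\begin{equation}\label{b}
 \|B(t)\|\le b(t):=t^{\alpha-1}E_{\alpha,\alpha}(-Lt^\alpha)\le\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \int_0^\infty b\,dt=\frac1L .
\end{equation}

Let $q_s$ be the probability measure on $[0,\infty)$ with Laplace transform $e^{-sz^\alpha}$. For $\alpha=1$ it is the unit mass at $s$. For $\alpha<1$ it has a density, which by scaling is at most $Cs^{-1/\alpha}$. Comparing Laplace transforms, with $r$ extended by zero, we find
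\begin{equation}\label{sub}
 B^kr=\int_0^\infty\frac{s^{k-1}e^{-Ls}}{(k-1)!}\,e^{-sA}(q_s*r)\,ds,\qquad k\ge1 .
\end{equation}
Hence $B$ preserves positivity, and $B^k$ has norm at most $T^{k\alpha}/\Gamma(1+k\alpha)$ both on $\X$ and on $L^\infty(\Omega\times(0,T))$. From now on $m$ is a fixed integer larger than $\nu/2+1/\alpha$.

\begin{lemma}\label{lem:B}
For $r\in\X$,
\begin{gather}
 |B^mr|\le CL^{\nu/2-m}\|r\|_\X\,\psi,\label{B1}\\
 \|Br\|_\X\le CL^{d/4-1}\|r\|_{L^\infty(0,T;L^1(\Omega))}.\label{B2}
\end{gather}
If $\alpha<1$, then also
\begin{gather}
 \|B^mr\|_\X\le CL^{\nu/2+1/\alpha-m}\int_0^T(|r|,\psi)\,dt,\label{B3}\\
 B\psi\le\Gamma(1-\alpha)T^\alpha\,Y\psi\quad\text{on }(0,T).\label{memory}
\end{gather}
\end{lemma}
\begin{proof}
For the first three bounds, insert Lemma \ref{lem:heat} in \eqref{sub} and use $\int_0^\infty s^{\beta-1}e^{-Ls}ds=\Gamma(\beta)L^{-\beta}$. In \eqref{B1} and \eqref{B2} we use that $q_s$ has mass one, and in \eqref{B3} the bound for its density. Finally, Laplace transformation shows that $Y\psi=B\big(t^{-\alpha}\psi/\Gamma(1-\alpha)\big)$, which gives \eqref{memory}.
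\end{proof}

\subsection{Solution representation}
Put $N(z)=L(f(\cdot,\cdot,z)+z)$. By \eqref{ass}, $N$ is nondecreasing and has Lipschitz constant $2L$. The solution $u_\sigma$ is the fixed point in $\X$ of
\[
 \Phi(z)=Y(v+\sigma\psi)+BN(z).
\]
The map $\Phi$ preserves order, and
\begin{equation}\label{iter}
 |\Phi^k(z_1)-\Phi^k(z_2)|\le(2L)^kB^k|z_1-z_2| .
\end{equation}
So the fixed point exists, is unique and attracts all iterates. This gives the comparison principle: $z\le\Phi(z)$ implies $z\le u_\sigma$, and likewise for the reverse inequality. The solution belongs to $C([0,T];L^2(\Omega))$. Duhamel's formula without the shift by $L$, together with $\|Lf\|_\X\le ML$, yields
\begin{equation}\label{apriori}
 \|u_\sigma\|_\X\le C\Lambda .
\end{equation}

\subsection{Linearization and the condition number}
Let $a=Lf_\xi(\cdot,\cdot,u_\sigma)$ and $V=a+L$, so that $0\le V\le2L$. The solution of
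\[
 \Dal z+Az-az=r,\qquad z(0)=0,
\]
is $z=Sr$, where
\begin{equation}\label{S}
 S=(I-BV)^{-1}B=\sum_{k\ge0}(BV)^kB .
\end{equation}
Both $S$ and $(I-BV)^{-1}=I+SV$ preserve positivity. We define the \emph{condition number} by
\[
 \kappa(\sigma)=1+L\|S\|_{\X\to\X}.
\]
We also need the solution $u_{\sigma,\mu}$ of \eqref{eq} with initial value $v+\sigma\psi$ and the additional source $\mu\psi$, $\mu\in\mathbb R$. Thus $u_{\sigma,0}=u_\sigma$.

\begin{lemma}\label{lem:diff}
The map $(\sigma,\mu)\mapsto u_{\sigma,\mu}\in\X$ is continuously differentiable. If $V$ and $S$ are formed with $u_{\sigma,\mu}$, they depend continuously on $(\sigma,\mu)$, and
\[
 \partial_\sigma u_{\sigma,\mu}=(I-BV)^{-1}Y\psi\ge0,\qquad\partial_\mu u_{\sigma,\mu}=S\psi .
\]
\end{lemma}
\begin{proof}
The difference $z=u_{\sigma',\mu'}-u_{\sigma,\mu}$ satisfies
\[
 z=(\sigma'-\sigma)Y\psi+(\mu'-\mu)B\psi+B\widetilde Vz,
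\]
where $0\le\widetilde V\le2L$ and $|\widetilde V-V|\le ML|z|$. The Neumann series for $(I-B\widetilde V)^{-1}$ converges also on $L^\infty(\Omega\times(0,T))$. Hence $z\to0$ and $\widetilde V\to V$ uniformly as $(\sigma',\mu')\to(\sigma,\mu)$, and the assertions follow.
\end{proof}

We write $w=\partial_\sigma u_\sigma\ge0$ and $W(\sigma)=\int_0^T(w(t),\psi)\,dt$. By \eqref{apriori},
\begin{equation}\label{W}
 \int_{-1}^1W(\sigma)\,d\sigma=\int_0^T(u_1-u_{-1},\psi)\,dt\le CT\Lambda .
\end{equation}

\section{Stability for most initial data}\label{sec:stab}
The following theorem is the basis of the paper.

\begin{theorem}\label{thm:cond}
Let $0<\alpha\le1$, and let \eqref{ass} and \eqref{aut} hold. Then, with $\Pi$ from \eqref{Pi},
\[
 \int_{-1}^1\kappa(\sigma)\,d\sigma\le C\,\Pi .
\]
\end{theorem}

In view of \eqref{W}, it suffices to bound $\kappa(\sigma)$ by an affine function of $W(\sigma)$ with polynomial coefficients. We do this separately for $\alpha<1$ and $\alpha=1$.

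\subsection{The case $0<\alpha<1$}
\begin{proof}[Proof of Theorem \ref{thm:cond} for $\alpha<1$]
Applying $(I-BV)^{-1}$ to \eqref{memory} gives $S\psi\le CT^\alpha w$. By \eqref{S},
\[
 S=\sum_{k=0}^{2m-1}(BV)^kB+(BV)^mS(VB)^m .
\]
The finite sum has norm at most $C/L$, by \eqref{b}. Let $\|r\|_\X\le1$. By \eqref{B1},
\[
 |(VB)^mr|\le(2L)^mB^m|r|\le CL^{\nu/2}\psi .
\]
All operators involved preserve positivity, so
\[
 |(BV)^mS(VB)^mr|\le CL^{m+\nu/2}T^\alpha B^mw .
\]
By \eqref{B3}, the norm of the right hand side in $\X$ is at most $CT^\alpha L^{\nu+1/\alpha}W$. Therefore
\[
 \kappa(\sigma)\le C+C\Lambda L^{\nu+1/\alpha}W(\sigma).
\]
We integrate, and use \eqref{W} and $L^{1/\alpha}T=\Lambda^{1/\alpha}$.
\end{proof}

\subsection{The case $\alpha=1$}
Fix $\sigma$, and write $u=u_\sigma$ and $t_*=1/L$. By \eqref{aut} the solution exists for all $t>0$. Let $G(t,s)$ be the evolution operator of $z_t+Az=az$. Then $w(t)=G(t,0)\psi$ and $(Sr)(t)=\int_0^tG(t,s)r(s)\,ds$. Since $|a|\le L$, comparison gives
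\begin{equation}\label{G}
 e^{-L(t-s)}e^{-(t-s)A}g\le G(t,s)g\le e^{L(t-s)}e^{-(t-s)A}g\qquad\text{for }g\ge0,
\end{equation}
and the same holds for the adjoint $G(t,s)^*$. In particular, $\|G(t,s)\|\le e^{L(t-s)}$ and
\begin{equation}\label{wlow}
 w(t)\ge c\psi\qquad\text{for }0\le t\le3t_* .
\end{equation}
If $t_*\le t-s\le2t_*$, then by Lemma \ref{lem:heat} both $G=G(t,s)$ and its adjoint satisfy
\begin{equation}\label{Gsm}
 |Gg|\le CL^{\nu/2}\|g\|\,\psi,\qquad\|Gg\|\le CL^{\nu/2}(|g|,\psi).
\end{equation}

The first lemma says that the solution can move only where it is sensitive to its initial value.

\begin{lemma}\label{lem:ut}
For $t\ge2t_*$ we have $|u_t(t)|\le CL^{1+\nu/2}w(t)$, and hence $|a_t(t)|\le CL^{2+\nu/2}w(t)$.
\end{lemma}
\begin{proof}
Let $F=Lf(\cdot,u)$ and $1\le\theta\le2$. A change of variables in Duhamel's formula gives
\[
 u(\theta t)=e^{-\theta tA}u(0)+\int_0^t\theta e^{-\theta(t-s)A}F(\theta s)\,ds .
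\]
By the spectral theorem, the operators $e^{-\theta tA}$ and $\theta e^{-\theta tA}$ differ from $e^{-tA}$ by at most $\theta-1$ in norm. Since $\|F\|\le ML$, we get
\[
 \|u(\theta t)-u(t)\|\le C(\theta-1)(1+Lt)+L\int_0^t\|u(\theta s)-u(s)\|\,ds .
\]
Gronwall's lemma yields $\|u(\theta t)-u(t)\|\le C(\theta-1)e^{2Lt}$. Thus $u$ and $F$ are locally Lipschitz on $(0,\infty)$, so $u$ is a classical solution there \cite[Chapter 4]{Pazy}, and $\|u_t(t_*)\|\le CL$. Because $f$ is autonomous, $F_t=au_t$. Differentiating Duhamel's formula therefore gives $u_t(t)=G(t,s)u_t(s)$ for $0<s\le t$.

By \eqref{Gsm} and \eqref{wlow},
\[
 |u_t(2t_*)|\le CL^{1+\nu/2}\psi\le CL^{1+\nu/2}w(2t_*).
\]
We apply the positive operator $G(t,2t_*)$ to obtain the first bound. The second follows from $|a_t|\le ML|u_t|$.
\end{proof}

The second lemma controls the propagator between any two times by the single function $w$.

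\begin{lemma}\label{lem:prop}
For $0\le s\le t\le T$ we have $\|G(t,s)\|\le C\big(1+\Lambda^2L^\nu\|w(t)\|\big)$.
\end{lemma}
\begin{proof}
We may assume $t>4t_*$. Since $G(t,s)^*$ preserves positivity, it suffices to estimate
\[
 p(s)=G(t,s)^*\phi\ge0,\qquad\text{where }\phi\ge0,\ \|\phi\|=1 .
\]
Put $R=\max_{0\le s\le t}\|p(s)\|$. The pairing of $p$ with $w$ is conserved:
\begin{equation}\label{pair}
 (p(s),w(s))=(\phi,w(t))=:K\le\|w(t)\|,\qquad0\le s\le t .
\end{equation}

Consider the interval $J=[2t_*,t-t_*]$. By Lemma \ref{lem:ut} and the boundedness of $w$, the coefficient $a$ is Lipschitz on $[2t_*,t]$ with values in $L^\infty(\Omega)$. Hence on $J$ the function $p$ is a classical solution of $p_s=(A-a)p$; see \cite[Chapter 5]{Pazy}. The function $\varphi(s)=\|p(s)\|^2$ has the derivative $\varphi'=2((A-a)p,p)$. By the symmetry of $A-a$, this derivative is Lipschitz on $J$, and almost everywhere
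\[
 \varphi''=4\|(A-a)p\|^2-2(a_tp,p).
\]
For $s\in J$, \eqref{Gsm} gives $\|p(s)\|_{L^\infty(\Omega)}\le CL^{\nu/2}\|p(s+t_*)\|\le CL^{\nu/2}R$. With Lemma \ref{lem:ut} and \eqref{pair} we obtain
\[
 \varphi''\ge-CL^{2+\nu/2}\|p\|_{L^\infty(\Omega)}(w,p)\ge-CL^{2+\nu}KR\qquad\text{on }J .
\]
The length of $J$ is at most $T$, so
\[
 \max_J\varphi\le\max\{\varphi(2t_*),\varphi(t-t_*)\}+C\Lambda^2L^\nu KR .
\]

At the right endpoint, $\|p(t-t_*)\|\le e$. At the left endpoint, \eqref{Gsm}, \eqref{wlow} and \eqref{pair} give
\[
 \|p(2t_*)\|\le CL^{\nu/2}(p(3t_*),\psi)\le CL^{\nu/2}(p(3t_*),w(3t_*))=CL^{\nu/2}K .
\]
Outside $J$, \eqref{G} shows that $\|p(s)\|\le e^2\|p(2t_*)\|$ for $s\le2t_*$ and $\|p(s)\|\le e$ for $s\ge t-t_*$. Altogether,
\[
 R^2\le C\big(1+L^\nu K^2+\Lambda^2L^\nu KR\big).
\]
Since $\Lambda,L\ge1$, it follows that $R\le C(1+\Lambda^2L^\nu K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond} for $\alpha=1$]
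If $t\le4t_*$, then $\|G(t,s)\|\le e^4$. Otherwise \eqref{Gsm} gives $\|w(t)\|\le CL^{\nu/2}(w(t'),\psi)$ for all $t'\in[t-2t_*,t-t_*]$. Averaging over $t'$, we get $\|w(t)\|\le CL^{1+\nu/2}W$. By Lemma \ref{lem:prop},
\[
 \kappa(\sigma)\le1+\Lambda\sup_{0\le s\le t\le T}\|G(t,s)\|\le C\Lambda\big(1+\Lambda^2L^{1+3\nu/2}W(\sigma)\big).
\]
Integration and \eqref{W} give the bound $CL^{3\nu/2}\Lambda^5$.
\end{proof}

\begin{remark}
Suppose that \eqref{ass} holds for all $t>0$. The condition number $\kappa(\sigma;T)$ is nondecreasing in $T$, and by the theorem $\sum_{j\ge1}j^{-2}\kappa(\sigma;2^j)/\Pi(2^j)$ is integrable in $\sigma$. So for each $L$ and almost every $\sigma$, $\kappa(\sigma;T)\le C_\sigma\Pi\ln^2(2T)$ simultaneously for all $T\ge1$.
\end{remark}

\begin{remark}
If $u_{\pm1}$ are bounded independently of $L$ and $T$, as for the Allen--Cahn equation with bounded data, then \eqref{W} and Theorem \ref{thm:cond} improve by a factor $\Lambda$. We have not tried to optimize the other exponents.
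\end{remark}

\subsection{Nonlinear stability}
The next two lemmas apply to any approximation, however it was computed. Let $\tilde u\in C([0,T];L^2(\Omega))$ with $\tilde u(0)=v+\sigma\psi$, and define its residual by $\rho=\tilde u-\Phi(\tilde u)$.

\begin{lemma}\label{lem:local}
There is $c>0$ such that $\kappa(\sigma)^2L^{d/4}\|\rho\|_\X\le c$ implies $\|\tilde u-u_\sigma\|_\X\le4\kappa(\sigma)\|\rho\|_\X$.
\end{lemma}
\begin{proof}
We may assume $\rho\ne0$. The difference $z=\tilde u-u_\sigma$ satisfies $z=BVz+BQ+\rho$, where $|Q|\le MLz^2$. The operator $(I-BV)^{-1}=I+SV$ is causal and has norm at most $2\kappa$. By \eqref{B2}, the continuous function $\bar z(t)=\max_{s\le t}\|z(s)\|$ obeys
\[
 \bar z(t)\le2\kappa\big(\|\rho\|_\X+C_1L^{d/4}\bar z(t)^2\big),\qquad\bar z(0)=0 .
\]
If $16C_1c<1$, this inequality excludes the value $\bar z(t)=4\kappa\|\rho\|_\X$.
\end{proof}

The second lemma needs no smallness. It uses finitely many Picard steps to turn a residual that is small in $L^2(\Omega)$ into one that is small pointwise.

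\begin{lemma}\label{lem:encl}
There is $C_2$ with the following property. If $\delta\ge C_2L^{1+\nu/2}\|\rho\|_\X$, then $\hat u=\Phi^{m+1}(\tilde u)$ satisfies
\[
 \|\hat u-\tilde u\|_\X\le C\|\rho\|_\X,\qquad u_{\sigma,-\delta}\le\hat u\le u_{\sigma,\delta}.
\]
\end{lemma}
\begin{proof}
By \eqref{iter}, $|\Phi^{k+1}(\tilde u)-\Phi^k(\tilde u)|\le(2L)^kB^k|\rho|$. Summing over $k\le m$ and using \eqref{b} gives the first bound. Moreover, $\hat u=\Phi(\hat u)+Br$ with $r=N(\Phi^m(\tilde u))-N(\hat u)$. By \eqref{B1},
\[
 |r|\le(2L)^{m+1}B^m|\rho|\le C_2L^{1+\nu/2}\|\rho\|_\X\,\psi\le\delta\psi .
\]
Hence $\Phi(\hat u)-\delta B\psi\le\hat u\le\Phi(\hat u)+\delta B\psi$. We conclude by the comparison principle for the problems with the additional sources $\pm\delta\psi$.
\end{proof}

\begin{remark}
For $\alpha<1$, \eqref{memory} also gives $u_{\sigma-\delta'}\le\hat u\le u_{\sigma+\delta'}$ with $\delta'=\Gamma(1-\alpha)T^\alpha\delta$. So for \emph{every} initial value, an approximation is, up to $C\|\rho\|_\X$, enclosed by two exact solutions of \eqref{eq} with nearby initial values.
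\end{remark}

\section{Galerkin and lumped mass FEM}\label{sec:fem}
\subsection{Finite element methods}
Let $X_h$ be the space of continuous piecewise linear functions on a shape regular triangulation of $\Omega$ with maximal diameter $h\le1$, vanishing on $\partial\Omega$ in the Dirichlet case. Let $(\cdot,\cdot)_h$ be the lumped inner product, obtained from the vertex quadrature rule on each simplex. For $\chi,\chi'\in X_h$ we have \cite[Chapter 15]{Thomee}
\begin{equation}\label{quad}
 \|\chi\|\le\|\chi\|_h,\qquad|(\chi,\chi')_h-(\chi,\chi')|\le Ch^2\|\nabla\chi\|\,\|\nabla\chi'\| .
\end{equation}
We write $(\cdot,\cdot)_*$ for $(\cdot,\cdot)$ in the Galerkin method and for $(\cdot,\cdot)_h$ in the lumped mass method. The semidiscrete solution $U(t)\in X_h$ is defined by
\begin{equation}\label{semi}
 (\Dal U,\chi)_*+(\nabla U,\nabla\chi)=L(f(\cdot,t,U),\chi),\qquad(U(0),\chi)_*=(v,\chi),
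\end{equation}
for all $\chi\in X_h$.

We also treat a linear fully discrete scheme with step $\tau\le1$ and $t_n=n\tau$. Let $(1-\xi)^\alpha=\sum_jd_j\xi^j$, take $U^0=U(0)$ as above, and determine $U^n$ for $t_n\le T$ from
\begin{equation}\label{full}
 \tau^{-\alpha}\sum_{j=0}^nd_j(U^{n-j}-U^0,\chi)_*+(\nabla U^n,\nabla\chi)=\frac L\tau\int_{t_{n-1}}^{t_n}(f(\cdot,t,U^{n-1}),\chi)\,dt .
\end{equation}
For $\alpha=1$ this is the semi-implicit Euler method. We set $U(t)=U^n$ on $[t_n,t_{n+1})$. The semidiscrete schemes are included below by the convention $\tau=0$, and we write
\[
 \eta=h^2\ell_h+\tau^\alpha\ell_\tau,\qquad\ell_s=1+\ln(T/s),
\]
where the second term of $\eta$ is absent if $\tau=0$.

\subsection{Error estimates for the linear problem}
We need a version of the estimates in \cite{JLPZ} with explicit dependence on $T$. The proof follows the resolvent approach of \cite{FS}. The symmetry of the mesh, assumed for the lumped mass method in \cite{CLT,JLPZ}, is not needed with the initial value chosen in \eqref{semi}.

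\begin{lemma}\label{lem:lin}
Let $F\in\X$, and let $y$ solve $\Dal y+Ay=F$, $y(0)=v$. Let $U$ be given by \eqref{semi} or \eqref{full} with $Lf$ replaced by $F$. Then for $0<t\le T$
\[
 \|y(t)-U(t)\|\le C\min\{1,\,h^2t^{-\alpha}+\tau t^{-1}\}\|v\|+C\eta\|F\|_\X .
\]
\end{lemma}
\begin{proof}
\emph{The resolvent.} Let $\zeta\neq0$ with $|\arg\zeta|\le3\pi/4$, and extend all forms bilinearly to complex functions. Define $R_*g\in X_h$ by
\[
 \zeta(R_*g,\chi)_*+(\nabla R_*g,\nabla\chi)=(g,\chi)\qquad\forall\chi\in X_h .
\]
We write $R_h$ for the Galerkin version and $\bar R_h$ for the lumped one. Testing with the complex conjugate of $R_*g$ gives
\begin{equation}\label{res}
 |\zeta|\,\|R_*g\|+|\zeta|^{1/2}\|\nabla R_*g\|\le C\|g\| .
\end{equation}
Let $Z=A^{-1}$, and let $Z_h$ be its Galerkin approximation. In the Neumann case we restrict both to functions of mean zero, since $R_h$ is exact on constants. These operators are self-adjoint and nonnegative, and $\|Z-Z_h\|\le Ch^2$ because $\Omega$ is convex. The identity
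\[
 (\zeta+A)^{-1}-R_h=(I+\zeta Z_h)^{-1}(Z-Z_h)(I+\zeta Z)^{-1}
\]
shows that this difference has norm at most $Ch^2$. Next, test the equations for $\bar R_hg$ and $R_hg$ with $R_hg'$, and the equation for $R_hg'$ with $\bar R_hg-R_hg$. This gives
\[
 (\bar R_hg-R_hg,g')=-\zeta\big[(\bar R_hg,R_hg')_h-(\bar R_hg,R_hg')\big],
\]
which is at most $Ch^2\|g\|\,\|g'\|$ in modulus, by \eqref{quad} and \eqref{res}. For both methods, therefore, $\mathcal K(\zeta)=(\zeta+A)^{-1}-R_*$ satisfies $\|\mathcal K(\zeta)\|\le C\min\{h^2,|\zeta|^{-1}\}$.

\emph{The semidiscrete schemes.} The Laplace transform of $y-U$ is $\mathcal K(z^\alpha)(z^{\alpha-1}v+\widehat F(z))$. We invert it along the contour formed by the rays $\arg z=\pm3\pi/4$, $|z|\ge1/t$, and the arc of radius $1/t$ joining them through the right half-plane. The result is
\[
 \|y(t)-U(t)\|\le C\min\{1,h^2t^{-\alpha}\}\|v\|+C\|F\|_\X\int_0^T\min\{s^{\alpha-1},h^2s^{-1}\}\,ds .
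\]
The integral is at most $Ch^2\ell_h$.

\emph{The fully discrete scheme.} We compare it with the semidiscrete one, expanding in the eigenfunctions of the discrete Laplacian for $(\cdot,\cdot)_*$. Fix an eigenvalue $\lambda\ge0$. Let $k_0$ and $k_1$ have the Laplace transforms $z^{\alpha-1}/(z^\alpha+\lambda)$ and $1/(z^\alpha+\lambda)$, and put $\beta_0=1$, $\beta_1=\alpha$. Then $|\widehat k_i(z)|\le C|z|^{-\beta_i}$ for $|\arg z|\le3\pi/4$, and so $|k_i(t)|+t|k_i'(t)|\le Ct^{\beta_i-1}$.

Define weights by $\widehat k_i((1-\xi)/\tau)=\sum_n\omega_{i,n}\xi^n$. We have $0\le\omega_{i,0}\le\tau^{\beta_i}$, and by \cite[Theorem 4.1]{Lubich}
\[
 |\tau^{-1}\omega_{i,n}-k_i(t_n)|\le C\tau t_n^{\beta_i-2},\qquad n\ge1 .
\]
The constant is uniform in $\lambda$ and, by scaling, in $t_n$. The semidiscrete mode equals $k_0(t)U^0+\int_0^tk_1(t-s)F(s)\,ds$. Taking generating functions in \eqref{full}, we find that the fully discrete mode is
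\[
 U^n=\tau^{-1}\omega_{0,n-1}U^0+\sum_{j=1}^n\tau^{-1}\omega_{1,n-j}\int_{t_{j-1}}^{t_j}F(s)\,ds,\qquad n\ge1 .
\]
Let $t\in[t_n,t_{n+1})$. The two multipliers of $U^0$ differ by at most $C\min\{1,\tau/t\}$. The two multipliers of $F(s)$ differ by at most $C\tau t_{n-j}^{\alpha-2}$ if $s\in(t_{j-1},t_j)$ with $j<n$, and by at most $C(t-s)^{\alpha-1}$ if $s>t_{n-1}$. These bounds do not depend on $\lambda$, so they hold for the operators in the norm $\|\cdot\|_*$. The integral of the last two over $s$ is at most $C\tau^\alpha\ell_\tau$. Since the discrete data have $\|\cdot\|_*$-norms at most $\|v\|$ and $\|F(s)\|$, the lemma follows.
\end{proof}

\subsection{Error estimates for the semilinear problem}
Let $U_\sigma$ be the solution of \eqref{semi} or \eqref{full} for the initial value $v+\sigma\psi$. Let $\tilde u_\sigma$ be the exact solution of the linear problem
\[
 \Dal\tilde u_\sigma+A\tilde u_\sigma=Lf(\cdot,t,U_\sigma(t)),\qquad\tilde u_\sigma(0)=v+\sigma\psi,
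\]
and let $\rho_\sigma=\tilde u_\sigma-\Phi(\tilde u_\sigma)$ be its residual.

\begin{lemma}\label{lem:rec}
For $|\sigma|\le1$ and $0<t\le T$,
\[
 \|U_\sigma(t)-\tilde u_\sigma(t)\|\le C\min\{1,\,h^2t^{-\alpha}+\tau t^{-1}\}+CL\eta,\qquad\|\rho_\sigma\|_\X\le C_3L\eta .
\]
\end{lemma}
\begin{proof}
The source $Lf(\cdot,t,U_\sigma)$ has norm at most $ML$ in $\X$, so the first bound is Lemma \ref{lem:lin}. Moreover, $\rho_\sigma=LB\big(f(U_\sigma)-f(\tilde u_\sigma)\big)$. We use the first bound, \eqref{b} and $\min\{1,\tau/s\}\le(\tau/s)^\alpha$ to get
\[
 \|\rho_\sigma(t)\|\le CL\int_0^t(t-s)^{\alpha-1}\min\{1,(h^2+\tau^\alpha)s^{-\alpha}\}\,ds+CL\eta .
\]
The integral is at most $C(h^2+\tau^\alpha)$ if $\alpha<1$, and at most $C\eta$ if $\alpha=1$.
\end{proof}

Our first error estimate holds with no restriction on $h$ and $\tau$.

\begin{theorem}\label{thm:mean}
Let $0<\alpha\le1$, and let \eqref{ass} and \eqref{aut} hold. For each of the schemes above there is a continuous function $\mathcal E\ge0$ on $[-1,1]$ such that
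\[
 \|u_\sigma(t)-U_\sigma(t)\|\le C(h^2t^{-\alpha}+\tau t^{-1})+\mathcal E(\sigma),\qquad0<t\le T,\ \ |\sigma|\le1,
\]
and
\[
 \int_{-1}^1\mathcal E(\sigma)\,d\sigma\le C\,\Pi L^{1+\nu/2}\eta .
\]
\end{theorem}
\begin{proof}
Put $\delta=C_2C_3L^{2+\nu/2}\eta$. Suppose first that $\delta>L$, that is, $L^{1+\nu/2}\eta\ge c$. Both $u_\sigma$ and $\tilde u_\sigma$ obey the bound \eqref{apriori}. By Lemma \ref{lem:rec} we may then take the constant function $\mathcal E=C(\Lambda+L\eta)\le C\Pi L^{1+\nu/2}\eta$.

Now let $\delta\le L$. The function $\hat u$ of Lemma \ref{lem:encl} lies between $u_{\sigma,-\delta}$ and $u_{\sigma,\delta}$, and so does $u_\sigma$. By Lemma \ref{lem:rec}, the first assertion holds with
\[
 \mathcal E(\sigma)=CL\eta+\|u_{\sigma,\delta}-u_{\sigma,-\delta}\|_\X .
\]
Let $\kappa(\sigma,\mu)$ be the condition number at $u_{\sigma,\mu}$. By Lemma \ref{lem:diff},
\[
 \|u_{\sigma,\delta}-u_{\sigma,-\delta}\|_\X\le CL^{-1}\int_{-\delta}^\delta\kappa(\sigma,\mu)\,d\mu .
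\]
For $|\mu|\le L$ the nonlinearity $f+\mu\psi/L$ satisfies \eqref{ass} with $M+|\Omega|^{1/2}$ in place of $M$. It also satisfies \eqref{aut}, because the added source is constant in time. Theorem \ref{thm:cond} therefore applies for each such $\mu$, with the same constant. By Fubini's theorem,
\[
 \int_{-1}^1\mathcal E\,d\sigma\le CL\eta+C\delta L^{-1}\Pi\le C\Pi L^{1+\nu/2}\eta .\qedhere
\]
\end{proof}

The second estimate concerns individual initial values.

\begin{theorem}\label{thm:most}
Under the same assumptions, let $0<\gamma<1$. There is a set $\mathcal B\subset[-1,1]$ of measure at most $\gamma$, independent of the scheme, the mesh and the time step, with the following property. If $\sigma\in[-1,1]\setminus\mathcal B$ and $\eta\le c\,\gamma^2\Pi^{-2}L^{-1-d/4}$, then
\[
 \|u_\sigma(t)-U_\sigma(t)\|\le C(h^2t^{-\alpha}+\tau t^{-1})+C\gamma^{-1}\Pi L\eta,\qquad0<t\le T .
\]
\end{theorem}
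\begin{proof}
Let $\mathcal B=\{\sigma:\kappa(\sigma)>C\Pi/\gamma\}$, with $C$ the constant of Theorem \ref{thm:cond}. Its measure is at most $\gamma$ by Chebyshev's inequality. For $\sigma\notin\mathcal B$, Lemma \ref{lem:rec} and the condition on $\eta$ allow us to apply Lemma \ref{lem:local}. Thus $\|\tilde u_\sigma-u_\sigma\|_\X\le C\gamma^{-1}\Pi L\eta$. We add the first bound of Lemma \ref{lem:rec}.
\end{proof}

\begin{remark}
The perturbation may be very small. Let $\sigma$ be uniformly distributed in $[-\sigma_0,\sigma_0]$, $\sigma_0\le1$, and choose $\gamma$ to be a small multiple of $\sigma_0$. The estimates then hold with high probability, and the constants are polynomial in $1/\sigma_0$. For the Allen--Cahn equation, a random shift of any initial phase field by $\varepsilon^k$, with $k$ fixed but arbitrary, gives error bounds and mesh conditions that are polynomial in $1/\varepsilon$ and $T$.
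\end{remark}

\subsection{Problems with more general elliptic operators}
Sections \ref{sec:pre} and \ref{sec:stab} use only a few properties of $A$. It must be self-adjoint, generate a positive semigroup that is contractive on $L^\infty(\Omega)$, and have a bounded positive first eigenfunction for which Lemma \ref{lem:heat} holds. Theorem \ref{thm:cond} is therefore valid for every such operator. Likewise, the proofs of Theorems \ref{thm:mean} and \ref{thm:most} use the discretization only through the linear estimate in Lemma \ref{lem:lin}.

\section{Examples}\label{sec:ex}
The following explicit examples show the limits of Theorem \ref{thm:cond}. Let $f_0$ be a bounded $C^2$ function with $|f_0'|\le1$, bounded $f_0''$, and $f_0(\xi)=\xi$ for $|\xi|\le1$. We take $v=0$ and $L>\lambda_1$.

\subsection{Exceptional data}
Let $f=f_0$, $0<\alpha\le1$ and $\Theta=E_{\alpha,1}((L-\lambda_1)T^\alpha)$. This number grows like $\exp((L-\lambda_1)^{1/\alpha}T)$. If $|\sigma|\le1/\Theta$, then
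\[
 u_\sigma(t)=\sigma E_{\alpha,1}((L-\lambda_1)t^\alpha)\psi
\]
stays in $[-1,1]$. Hence $a=L$ and $(S\psi)(T)=(\Theta-1)(L-\lambda_1)^{-1}\psi$, so that
\[
 \kappa(\sigma)\ge\Theta\qquad\text{for }|\sigma|\le1/\Theta .
\]
Thus no polynomial bound for $\kappa$ holds for all data. The tail bound $|\{\kappa\ge\Theta\}|\le C\Pi/\Theta$ is attained here up to the factor $\Pi$. Moreover, $\int\kappa^p\,d\sigma\ge2\Theta^{p-1}$ is exponentially large for every $p>1$, so the first moment in Theorem \ref{thm:cond} cannot be replaced by a higher one.

\subsection{Time-dependent reactions}
Let $\alpha=1$, with $f=-f_0$ for $t<T/2$ and $f=f_0$ for $t\ge T/2$. For every $|\sigma|\le1$, the solution
\[
 u_\sigma(t)=\sigma e^{-\lambda_1t-L\min\{t,T-t\}}\psi
\]
stays in $[-1,1]$. Apply $S$ to the forcing that vanishes for $t<T/2$ and equals $\psi$ afterwards. This gives
\[
 \kappa(\sigma)\ge e^{(L-\lambda_1)T/2}\qquad\text{for all }|\sigma|\le1 .
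\]
Hence \eqref{aut} cannot be dropped. For any $\alpha<1$ the same reaction is covered by Theorem \ref{thm:cond}, because the memory term prevents the initial value from being forgotten at an exponential rate.

\section{Conclusion}
For scalar semilinear diffusion of order $0<\alpha\le1$, the condition number is polynomial in the final time and in the strength of the reaction, on average along every segment of initial data parallel to $\psi$. As a result, linear error estimates for rough sources, of the kind introduced in \cite{JLPZ}, carry over to the semilinear problem with polynomial constants for most data. This includes the Allen--Cahn equation past topological changes.

The results do not decide whether one prescribed initial value is exceptional. Where the spectral estimate of \cite{dMS,Chen} applies, it remains preferable because no averaging is needed. We bound the propagator directly and do not prove the eigenvalue hypothesis of \cite{BMO}. Two questions remain open: the best exponents in $\Pi$, and whether an analogue holds for equations without a comparison principle, such as the Cahn--Hilliard equation.

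\end{document}
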